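\documentclass{llncs}
\usepackage{amsmath,amssymb,algorithm,algorithmic}
\newcommand{\eps}{\varepsilon}
\newcommand{\fsap}{\textsc{fsap}}
\newcommand{\sap}{\textsc{sap}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\myparagraph}[1]{\par\smallskip\noindent{\bf #1:~}}
\title{An Efficient Approximation Scheme for\\ Flexible Storage Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{flexible storage allocation problem} (\fsap), jobs with fixed time intervals share a reusable resource. A job may receive a contiguous block of any size up to its maximum requirement, and it yields a given profit per unit received. Katz, Schieber and Shachnai obtained a $(\frac54+\eps)$-approximation for instances whose intervals form a \emph{proper} family. For general instances the known ratio is $2+\eps$.

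We give a deterministic $(1+\eps)$-approximation algorithm for \emph{all} instances. It runs in time $f(\eps)N^{O(1)}$ on inputs of length $N$, so it is an efficient polynomial time approximation scheme (EPTAS). Unless P$\,=\,$NP there is no fully polynomial scheme, even for proper instances with unit profits. The result extends to a resource whose amount varies arbitrarily over time. With $(1+\eps)$ resource augmentation, it also extends to jobs that have minimum requirements.
\end{abstract}

\section{Introduction}

\subsection{Background and Motivation}
Many scheduling tasks call for reserving a contiguous part of a resource for a fixed period. Examples are an address range in memory, adjacent servers in a cluster, and a band of frequencies along a path in a flexgrid optical network. In the \emph{storage allocation problem} (\sap), each request has a rigid size and is either granted or rejected. In cloud and optical applications a request can often make use of a smaller block, at a proportionally smaller revenue. This leads to the flexible problem introduced by Shalom, Wong and Zaks~\cite{SWZ13}.

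Without contiguity, the flexible problem can be solved exactly by network flow~\cite{SWZ13}. With contiguity it is strongly NP-hard, and approximation schemes were known only for restricted inputs, such as those in which all jobs have the same profit and the same maximum requirement~\cite{KSS16}. We show that no restriction is needed.

\subsection{Problem Statement}
An instance of \fsap\ consists of an integer $W$ and a set $\cJ$ of $n$ jobs. Job $i$ has
\begin{enumerate}
\item[(1)] a nonempty time interval $J_i=[s_i,e_i)$,
\item[(2)] an integral maximum requirement $1\le r_i\le W$, and
\item[(3)] a rational profit $p_i>0$ per unit of the resource.
\end{enumerate}
We call the units $1,\dots,W$ \emph{colors}. A \emph{contiguous coloring} gives each job $i$ a possibly empty set of at most $r_i$ consecutive colors, so that intersecting jobs get disjoint sets. Each color given to job $i$ earns $p_i$, and the goal is to maximize the total profit. An instance is \emph{proper} if no interval properly contains another. Numbers are encoded in binary, and $N$ is the length of the input. A $(1+\eps)$-approximation has profit at least $1/(1+\eps)$ times the optimum.

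We also treat two generalizations. With a \emph{non-uniform resource}, the input specifies an integral step function $W(t)$, and job $i$ may use only colors up to its \emph{ceiling} $b_i=\min_{t\in J_i}W(t)$. With \emph{minimum requirements}, job $i$ also has an integer $q_i\le r_i$, and it must receive either no colors or at least $q_i$ colors. The case $q_i=r_i$ is \sap.

\subsection{Our Contribution}
Our main result improves the $(\frac54+\eps)$-approximation of Katz, Schieber and Shachnai~\cite{KSS16} to $1+\eps$, and removes their assumption that the instance is proper.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,\frac12]$, a $(1+\eps)$-approximation for any instance of \fsap\ can be computed deterministically in time
$2^{2^{O(\eps^{-2}\log(1/\eps))}}\cdot N^{O(1)}$.
\end{theorem}

The exponent of $N$ is an absolute constant. The dependence on $1/\eps$ cannot be made polynomial unless P$\,=\,$NP, even for proper instances with unit profits (see the Appendix). Thus \fsap\ has an EPTAS but no FPTAS, both on proper and on general instances. We do not know whether a singly exponential dependence on $1/\eps$ is possible.

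In Section~\ref{sec:ext} we extend the scheme as follows.

\begin{theorem}\label{thm:ext}
Consider \fsap\ with an arbitrary non-uniform resource. There is a computable function $f$ such that the following can be found deterministically in time $f(\eps)N^{O(1)}$.
\begin{enumerate}
\item[(i)] A $(1+\eps)$-approximation.
\item[(ii)] If the jobs have minimum requirements, a coloring that respects them, in which job $i$ uses only colors up to $(1+\eps)b_i$, and whose profit is at least $1/(1+\eps)$ times the optimum for the ceilings $b_i$.
\end{enumerate}
\end{theorem}

\myparagraph{Techniques}
Flexibility lets us exceed the resource slightly and shrink the solution afterwards. We use this room to cut the resource into a constant number of strips. We then use dual prices to rescale time, so that the profit of a job becomes comparable to its length, and we group the jobs into a hierarchy of cells by length.

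The main difficulty lies inside a cell. A solution uses only a bounded total amount there, but it selects from arbitrarily many jobs whose exact endpoints matter. Guessing even a constant number of jobs or endpoints would put $\eps$ into the exponent of $n$. We guess instead a \emph{plan}, which records rounded amounts and the relative order of a few breakpoints, but no job and no actual time. A greedy sweep realizes every realizable plan. This leaves polylogarithmically many candidates per cell, which a dynamic program combines.

\subsection{Related Work}
Shalom et al.~\cite{SWZ13} gave a $\frac43$-approximation for proper instances. Their model allows mandatory lower bounds of up to $\lceil r_i/2\rceil$, which we do not consider. Shachnai, Voloshin and Zaks gave a $(2+\eps)$-approximation for general \fsap~\cite{SVZ14}, and a $(3+\eps)$-approximation for the version with minimum requirements, without augmentation~\cite{SVZ18}. Besides the ratio $\frac54+\eps$, Katz et al.~\cite{KSS16} gave a PTAS for uniform instances. It also cuts the colors into strips. We know of no better ratios for proper or general \fsap.

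For \sap, M\"omke and Wiese~\cite{MW20} achieved the ratio $\frac{63}{32}+\eps$ with a uniform resource. With resource augmentation they achieved $\frac32+\eps$ in polynomial time and $1+\eps$ in quasi-polynomial time. Theorem~\ref{thm:ext}(ii) improves both of these augmentation results. The non-contiguous rigid problem, unsplittable flow on a path, has a PTAS~\cite{GMW22} but no EPTAS unless FPT$\,=\,$W[1]~\cite{W17}.

Several of our ingredients come from this literature. Dual prices as lengths, and a hierarchy based on these lengths, follow the work on unsplittable flow by Batra et al.~\cite{BGKMW15}; see also~\cite{GMWZ17} for the use of spare capacity. Discarding medium sizes and reducing to a bounded range of capacities are standard steps, used for instance in~\cite{MW20}. Random selection followed by deletions is the method of Calinescu et al.~\cite{CCKR11}. Load profiles with few steps appear in~\cite{GMW21}. Hwang~\cite{H26} combines such profiles with a dynamic program of polylogarithmic width to obtain an EPTAS for load balancing over time, where all jobs must be scheduled and no selection arises. Our sweep is an extension of the classical earliest-finish exchange argument.

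\section{Preliminaries}
Throughout, $k=1/\eps$ is an integer larger than a suitable absolute constant, and $n\ge4$. Constants hidden in $O(\cdot)$ are absolute. It suffices to prove the theorems with $O(\eps)$ in place of $\eps$.

An \emph{elementary interval} is a half-open interval between two consecutive distinct job endpoints. When jobs are given sizes, their \emph{load} at time $t$ is the total size of those containing $t$. If no time is specified, we mean the maximum over $t$.

A \emph{layout} gives each job a possibly empty half-open real interval $B_i\subseteq[0,\infty)$, its \emph{block}, so that intersecting jobs have disjoint blocks. Its profit is $\sum_ip_i|B_i|$. Every contiguous coloring is a layout, with color $j$ read as $[j-1,j)$. We use the following result on dynamic storage allocation.

\begin{theorem}[Buchsbaum et al.~\cite{BKKRT04}]\label{thm:dsa}
There are an absolute constant $C$ and a deterministic polynomial time algorithm with the following property. Given jobs with prescribed sizes at most $d$ and load at most $H$, where $d\le H$, it finds a layout with these block sizes inside $[0,(1+C(d/H)^{1/7})H)$.
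\end{theorem}

Put $C_0=1+C$, so that jobs of load at most $H$ always fit in $[0,C_0H)$. To turn a layout into a coloring we sample it at equally spaced heights.

\begin{lemma}\label{lem:sample}
Let the $r_i$ be integers, let $(B_i)$ be a layout, and let $\theta>0$. For $\varphi\in[0,1)$, give job $i$ the colors $j\ge1$ with $\theta(j-1+\varphi)\in B_i$, keeping only the lowest $r_i$ of them if there are more. Put $\mu_i=\min\{r_i,|B_i|/\theta\}$. Then the color sets are contiguous, and disjoint for intersecting jobs. Job $i$ gets $\lfloor\mu_i\rfloor$ or $\lceil\mu_i\rceil$ colors, with mean $\mu_i$ for uniformly random $\varphi$. The best $\varphi$ in a given subinterval of $[0,1)$ can be found in polynomial time.
\end{lemma}
\begin{proof}
Contiguity and disjointness are inherited from the blocks. The number of sample points in $B_i$ is the floor or the ceiling of $|B_i|/\theta$, and its mean is $|B_i|/\theta$. Since $r_i$ is an integer, truncation never occurs if $|B_i|/\theta\le r_i$, and it always leaves exactly $r_i$ colors otherwise. As a function of $\varphi$, the coloring changes at no more than $2n$ points, which are determined by the ends of the blocks.\qed
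\end{proof}

\section{Approximating Flexible Storage Allocation}\label{sec:main}
To prove both theorems at once, we work with \emph{normalized} instances. In these, job $i$ has rational parameters $q_i,r_i,b_i$ with
\[
0\le q_i\le r_i\le b_i\le1,\qquad r_i>0,\qquad b_i\ge3C_0\eps .
\]
For Theorem~\ref{thm:main} alone, the reader may take $q_i=0$ and $b_i=1$. A layout is \emph{feasible} if $B_i\subseteq[0,b_i)$ and $|B_i|\in\{0\}\cup[q_i,r_i]$ for all $i$. In this section $\OPT$ is the maximum profit of a feasible layout. A layout is \emph{nearly feasible} if, for all $i$,
\[
B_i\subseteq[0,b_i+O(\eps))\qquad\mbox{and}\qquad |B_i|\in\{0\}\cup[(1-2\eps)q_i,\,r_i].
\]
We now describe Algorithm Plan\_\fsap, which finds a nearly feasible layout of almost optimal profit.

\myparagraph{Prices}
The algorithm first solves the non-contiguous problem with only $\eps$ units of the resource, together with its dual. Below, $E$ ranges over the elementary intervals.
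\begin{align*}
(P)\quad&\max\ \sum_ip_ix_i&&\mbox{s.t. }\sum_{i:\,E\subseteq J_i}x_i\le\eps\ \ \forall E,\qquad 0\le x_i\le r_i;\\
(D)\quad&\min\ \eps\sum_Ey_E+\sum_ir_iz_i&&\mbox{s.t. }\sum_{E\subseteq J_i}y_E+z_i\ge p_i\ \ \forall i,\qquad y,z\ge0.
\end{align*}
Let $Y=\sum_Ey_E$ for an optimal dual solution. If $Y=0$, then every $z_i$ is positive, so $x_i=r_i$ for all $i$ by complementary slackness. In that case Theorem~\ref{thm:dsa} fits all jobs at full size in $[0,C_0\eps)$, and we are done.

Otherwise, multiply the profits and the dual solution by a common factor so that $Y=2n$. Stretch the time axis so that each $E$ has length $y_E+1$. This does not change which jobs intersect. The jobs now lie in $[0,T)$, and their lengths $\ell_i$ satisfy
\begin{equation}\label{eq:T}
1\le\ell_i\le T\le 2Y=4n .
\end{equation}
Define
\[
\cR=\{i:p_i>\ell_i\},\qquad \cJ'=\{i:\eps^2\ell_i\le p_i\le\ell_i\}.
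\]
The jobs in $\cR$ will be placed at full size in a separate band, and the jobs outside $\cR\cup\cJ'$ are discarded. The remaining steps concern only $\cJ'$.

\myparagraph{Strips}
For a parameter $j\in\{0,\dots,k-1\}$, put
\[
h=\eps^{8j+1},\qquad K=1/h,\qquad \eta=\eps^7h .
\]
\emph{Strip} $\sigma\in\{1,\dots,K\}$ is the interval $[(\sigma-1)h,\sigma h)$. It is \emph{allowed} for job $i$ if $(\sigma-1)h<b_i$. Each job has a \emph{wide copy}. If $q_i\le\eta$, it also has a \emph{narrow copy} $c$, of size $d_c=\min\{r_i,\eta\}$. A copy $c$ inherits from its job the interval $J_c=[s_c,e_c)$, the length $\ell_c$ and the profit $p_c$.

A \emph{strip allocation} $x$ gives each copy $c$ an amount $x_{c\sigma}\ge0$ in each strip, positive only in allowed strips, subject to two rules.
\begin{itemize}
\item The wide copy of job $i$ is unused, or it has amount $h$ in each strip of a consecutive range and $0$ elsewhere. The total height of this range must lie in $[(1-2\eps)q_i,r_i]$.
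\item A narrow copy $c$ satisfies $\sum_\sigma x_{c\sigma}\le d_c$. It may be split among arbitrary strips.
\end{itemize}
Both copies of a job may be used. The profit is $p(x)=\sum_{c,\sigma}p_cx_{c\sigma}$. The load of strip $\sigma$ at time $t$ is $\sum_{c:\,t\in J_c}x_{c\sigma}$, and the \emph{load of $x$} is the maximum of this over $\sigma$ and $t$.

\myparagraph{Cells}
Put $G=K/\eps^3$ and $\Lambda=G^k$. For a parameter $a\in\{0,\dots,k-1\}$, the \emph{levels} are the numbers $\lambda=G^g\le4n\Lambda$ with $g\ge0$ and $g\equiv a\pmod k$. Let $L=O(\log n)$ be their number and $\lambda_{\max}$ the largest one. For an integer parameter $\zeta\in[0,\lambda_{\max})$, the \emph{cells} of level $\lambda$ are the intervals $\zeta+[m\lambda,(m+1)\lambda)$, $m\in\mathbb Z$, that meet $[0,T)$. Each cell is cut into $\Lambda$ equal \emph{slots}, and the cells of the next lower level are such slots. The cells thus form a forest with $O(n)$ nodes.

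Job $i$ has level $\lambda$ if
\begin{equation}\label{eq:level}
G\lambda/\Lambda\le\ell_i<\lambda/G .
\end{equation}
We keep a job only if it has a level and lies inside a cell of that level. This cell is the \emph{home} of the job and of its copies. Their \emph{shadow} is the union of the slots of the home that meet the job.

For a strip allocation $x$ of the kept copies, a cell $Q$ and a strip $\sigma$, define two quantities.
\begin{itemize}
\item $\pi_x(Q,\sigma)$ is the maximum load in strip $\sigma$ of the copies with home $Q$.
\item $A_x(Q,\sigma)$ is the sum of $x_{c\sigma}$ over the copies whose home is a proper ancestor of $Q$ and whose shadow contains $Q$.
\end{itemize}
We call $x$ \emph{$\gamma$-layered} if
\[
A_x(Q,\sigma)+\pi_x(Q,\sigma)\le(1+\gamma)h\qquad\mbox{whenever }\pi_x(Q,\sigma)>0 .
\]

\myparagraph{Plans}
Fix a cell $Q$ of level $\lambda$. The profits of its copies lie in $[\eps^2\lambda/\Lambda,\lambda]$. We divide this range into $O(k\log\Lambda)$ \emph{classes} of ratio at most $1+\eps$. A \emph{narrow role} is a triple (shadow, class, strip), and a \emph{wide role} is a triple (shadow, class, range of strips). A copy with home $Q$ is \emph{eligible} for a role of its own kind if it has that shadow and class, and the rules of a strip allocation let it use that strip or range. Let $\Gamma=\Lambda^{O(1)}$ bound the number of roles in a cell.

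A \emph{plan} of length $m$ specifies a demand $D(u,v,\rho)\ge0$ for all $1\le u\le v\le m$ and all roles $\rho$. For a narrow role the demand is an amount. For a wide role it is an integer number of copies.

Number the copies with home $Q$ as $c_1,c_2,\dots$ by nondecreasing right endpoint. A \emph{realization} of the plan chooses indices $0=n_0\le n_1\le\dots\le n_m$. These define times $t_v=e_{c_{n_v}}$, where $t_v=-\infty$ if $n_v=0$. The realization must meet each demand $D(u,v,\rho)$ exactly, using only copies that
\begin{equation}\label{eq:real}
\mbox{are eligible for $\rho$, have index in $(n_{v-1},n_v]$, and start at or after $t_{u-1}$.}
\end{equation}
A wide copy serves at most one unit of one demand. A narrow copy $c$ supplies at most $d_c$ in total, possibly to several demands. A realization therefore defines a strip allocation of the copies with home $Q$.

Put $M=\Lambda/(\eps h)+1$ and $\tau=\eps^2/(nM^2\Gamma)$. A plan is \emph{rounded} if its length is at most $M$, its wide demands are at most $\Lambda K$, and each narrow demand is $0$ or a number $\tau(1+\eps)^g\le\Lambda$ with integer $g\ge0$. The list $\cL(Q)$ contains the empty allocation and one realization of each realizable rounded plan.

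\begin{algorithm}[ht]
\caption{Plan\_\fsap}
\begin{algorithmic}[1]
\STATE Solve $(P)$ and $(D)$. If $Y=0$, lay out all jobs at full size and stop.
\STATE Stretch the time axis, and compute $\cR$ and $\cJ'$.
\FOR{each choice of $j$, $a$ and $\zeta$}
\STATE Construct the strips, the copies and the cells.
\STATE Compute $\cL(Q)$ for each cell $Q$ (Lemma~\ref{lem:greedy}).
\STATE Combine one member of each list into a $3\eps$-layered allocation (Lemma~\ref{lem:dp}).
\STATE Convert this allocation into a layout (Lemma~\ref{lem:round}).
\ENDFOR
\STATE Raise the best layout by $C_0\eps$, and lay out $\cR$ at full size in $[0,C_0\eps)$.
\end{algorithmic}
\end{algorithm}

\subsection{Analysis of Plan\_\fsap}
We prove the following statement and derive Theorem~\ref{thm:main} from it.

\begin{theorem}\label{thm:core}
On a normalized instance, Plan\_\fsap\ returns a nearly feasible layout of profit at least $(1-O(\eps))\OPT$, in time $2^{2^{O(k^2\log k)}}N^{O(1)}$.
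\end{theorem}

We begin with the prices. Let $\OPT'$ be the maximum profit of a feasible layout of $\cJ'$.

\begin{lemma}\label{lem:price}
We have $T\le6\,\OPT/\eps$. At full size, the jobs in $\cR$ have load at most $\eps$. Moreover, $\OPT'+\sum_{i\in\cR}p_ir_i\ge(1-6\eps)\OPT$.
\end{lemma}
\begin{proof}
Let $x$ be optimal for $(P)$. We first show that its value is at most $3\,\OPT$.

Consider the jobs with $r_i>\eps$. The numbers $x_i/\eps$ sum to at most $1$ at every time, and interval matrices are totally unimodular. Hence some set $I$ of pairwise disjoint such jobs has $\sum_{i\in I}p_i\ge\sum_{r_i>\eps}p_ix_i/\eps$. Giving each $i\in I$ the block $[0,r_i)$ shows that $\sum_{r_i>\eps}p_ix_i\le\OPT$.

Now pick each job with $r_i\le\eps$ independently with probability $x_i/r_i$, at size $r_i$. Discard a picked job $i$ if the other picked jobs containing $s_i$ have total size more than $2\eps$. Given that $i$ is picked, this has probability at most $\frac12$ by Markov's inequality. The load of the survivors is attained at the left endpoint of a survivor, so it is at most $3\eps$. They therefore have a feasible layout inside $[0,3C_0\eps)$. Hence $\sum_{r_i\le\eps}p_ix_i\le2\,\OPT$.

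By duality $\eps Y\le3\,\OPT$, and \eqref{eq:T} gives the bound on $T$. If $i\in\cR$, then $p_i>\sum_{E\subseteq J_i}y_E$. So $z_i>0$ and $x_i=r_i$, which proves the second claim. Finally, a feasible layout satisfies $\sum_i|B_i|\ell_i\le T$. The jobs with $p_i<\eps^2\ell_i$ thus contribute at most $\eps^2T\le6\eps\,\OPT$ to it.\qed
\end{proof}

The next two lemmas show that layered allocations have small load and that a profitable one exists.

\begin{lemma}\label{lem:load}
A $\gamma$-layered allocation has load at most $(1+\gamma)h$.
\end{lemma}
\begin{proof}
Fix $\sigma$ and $t$, and consider the copies with $x_{c\sigma}>0$ that contain $t$. If there are any, let $Q$ be the lowest of their homes. Then $\pi_x(Q,\sigma)>0$. Each of these copies either has home $Q$ or is counted in $A_x(Q,\sigma)$.\qed
\end{proof}

\begin{lemma}\label{lem:structure}
For some choice of $j,a,\zeta$ there is an $\eps$-layered strip allocation of load at most $h$ and profit at least $\OPT'-O(\eps)\OPT$.
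\end{lemma}
\begin{proof}
Take an optimal feasible layout of $\cJ'$. The size ranges $(\eta,h/\eps]=(\eps^{8j+8},\eps^{8j}]$ are disjoint for distinct $j$. So for some $j$ the blocks with sizes in this range earn at most $\eps\,\OPT'$, and we delete them. A block of size more than $h/\eps$ contains whole strips of total height at least $|B_i|-2h\ge(1-2\eps)|B_i|$. Give these strips to the wide copy. For a nonempty block of size at most $\eta$, give the narrow copy the length of the part of $B_i$ in each strip. The result is a strip allocation of load at most $h$ and profit at least $(1-3\eps)\OPT'$.

Choose $a$, and then $\zeta$, uniformly at random. By \eqref{eq:T} and \eqref{eq:level}, job $i$ has a level unless $\lfloor\log_G\ell_i\rfloor$ is congruent to $a$ or $a-1$ modulo $k$. This exception has probability $2\eps$. A job of level $\lambda$ has a cell boundary of that level in its interior with probability at most $(\ell_i+1)/\lambda\le2/G\le\eps$. So for some $a$ and $\zeta$, restricting to the kept jobs loses at most a $3\eps$ fraction of the profit. Let $x$ be the restricted allocation, and put $x_c=\sum_\sigma x_{c\sigma}$.

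Call the first and last slots of a shadow its \emph{fringe}. By \eqref{eq:level}, the fringe of $c$ has length at most $2\ell_c/G$. Let $F(t)$ be the sum of $x_c$ over the copies whose fringe contains $t$, and let $Z=\{t:F(t)>\eps h\}$. The total load over all strips is at most $Kh=1$, so $\sum_cx_c\ell_c\le T$. Consequently
\[
|Z|\le\frac1{\eps h}\int F(t)\,dt\le\frac{2T}{G\eps h}=2\eps^2T .
\]
Delete all copies with $J_c\subseteq Z$. Since $p_c\le\ell_c$, the lost profit is at most $\sum_{J_c\subseteq Z}x_c\ell_c\le|Z|$. This is $O(\eps)\OPT$ by Lemma~\ref{lem:price}.

Suppose that $\pi_x(Q,\sigma)>0$ after the deletion. Then $Q$ contains a time $t\notin Z$. For each copy counted in $A_x(Q,\sigma)$, the cell $Q$ lies in a single slot of its shadow. Hence either its fringe contains $Q$, or its interval does. The copies of the first kind have total amount at most $F(t)\le\eps h$. Those of the second kind are present throughout $Q$, so their total amount in strip $\sigma$ is at most $h-\pi_x(Q,\sigma)$. Thus $x$ is $\eps$-layered.\qed
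\end{proof}

We turn to the lists. The first lemma is what allows us to avoid guessing jobs or times.

\begin{lemma}\label{lem:greedy}
Given a plan, one can find a realization or decide that none exists, in time polynomial in $N$ and the size of the plan.
\end{lemma}
\begin{proof}
Put $n'_0=0$. For $v=1,\dots,m$, let $n'_v\ge n'_{v-1}$ be the least index such that all demands $D(\cdot,v,\cdot)$ can be met subject to \eqref{eq:real}, with primed indices and times. For each candidate index this is a bipartite flow problem. Its wide part has integral data, so it has an integral solution whenever it has a solution. Distinct values of $v$ use disjoint sets of copies. Hence, if all steps succeed, we obtain a realization.

Suppose that a realization with indices $n_v$ and times $t_v$ exists. We show by induction that step $v$ succeeds with $n'_v\le n_v$. The induction hypothesis gives $t'_{u-1}\le t_{u-1}$ for all $u\le v$, and $(n_{v-1},n_v]\subseteq(n'_{v-1},n_v]$. The copies that meet the demands $D(\cdot,v,\cdot)$ in the given realization are therefore available for the candidate index $n_v$.\qed
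\end{proof}

\begin{lemma}\label{lem:list}
Let $x$ be a strip allocation of load at most $h$, and let $x_Q$ be its restriction to the copies with home $Q$. Then some $x'\in\cL(Q)$ has the following properties.
\begin{enumerate}
\item[(a)] For each shadow $S$ and strip $\sigma$, the total amount in $\sigma$ of the copies with shadow $S$ is no larger in $x'$ than in $x_Q$.
\item[(b)] $\pi_{x'}(Q,\sigma)\le\pi_x(Q,\sigma)+\eps h$ for all $\sigma$.
\item[(c)] $p(x')\ge(1+\eps)^{-2}p(x_Q)-\eps^2T/n$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $x_Q\ne0$. Let $\lambda$ be the level of $Q$. The copies of $x_Q$ have total load at most $1$, and each has length at least $\lambda/\Lambda$. So their total amount is at most $\Lambda$.

Scan $c_1,c_2,\dots$ and cut the sequence into \emph{phases}. A phase ends as soon as the total amount of its copies reaches $\eps h$, or at the last used copy. There are $m\le M$ phases. Let $n_v$ be the last index of phase $v$, and put $t_v=e_{c_{n_v}}$ and $t_0=-\infty$. For a used copy $c$ in phase $v$, let $u\le v$ be the least index with $s_c<t_u$. Then $s_c\ge t_{u-1}$. Record the use of $c$ in the demands $D(u,v,\rho)$ of the roles that it fills. This defines a plan $D$, and $x_Q$ is a realization of it.

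For $1\le w\le m$, let $D_{w\sigma}$ be the total amount that the demands $D(u,v,\rho)$ with $u\le w\le v$ place in strip $\sigma$. We claim that
\begin{equation}\label{eq:col}
D_{w\sigma}\le\pi_x(Q,\sigma)+\eps h .
\end{equation}
Every copy of $x_Q$ counted in $D_{w\sigma}$ starts before $t_w$. If it belongs to a phase after $w$, or is the last copy of phase $w$, then it ends no earlier than $t_w$. All such copies contain the elementary interval that ends at $t_w$, so they contribute at most $\pi_x(Q,\sigma)$. The other copies of phase $w$ have total amount less than $\eps h$. This proves \eqref{eq:col}.

Round each narrow demand of $D$ down to the nearest value permitted in a rounded plan. Decreasing narrow demands preserves realizability, so $\cL(Q)$ contains a realization $x'$ of the resulting plan. Let $t'_v$ be its times. A role determines the shadow and the strips, and no demand has increased. This gives (a).

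A copy that serves a demand $(u,v,\rho)$ in $x'$ lies inside $[t'_{u-1},t'_v)$. If it contains a time $t\in[t'_{w-1},t'_w)$, then $u\le w\le v$. So the load of strip $\sigma$ at $t$ is at most $D_{w\sigma}$, and \eqref{eq:col} gives (b).

At most $M^2\Gamma$ narrow demands are below $\tau$. Since $p_c\le T$, they account for a profit of at most $M^2\Gamma\tau T=\eps^2T/n$ in $x_Q$. Every other demand decreases by a factor of at most $1+\eps$, and profits within a class differ by a factor of at most $1+\eps$. This gives (c).\qed
\end{proof}

A \emph{selection} is a strip allocation obtained by taking one member of $\cL(Q)$ for each cell $Q$.

\begin{lemma}\label{lem:dp}
Given the lists, one can find a $3\eps$-layered selection whose profit is at least that of every $2\eps$-layered selection. The time is $(2kL+1)^K$ times a polynomial in $N$, $\Lambda$ and the total size of the lists.
\end{lemma}
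\begin{proof}
Put $\xi=\eps h/L$. A state is a pair $(Q,\alpha)$, where $\alpha\in[0,2h]^K$ has entries that are multiples of $\xi$. There are $(2kL+1)^K$ states per cell. Call $x\in\cL(Q)$ \emph{admissible} for $\alpha$ if $\alpha_\sigma+\pi_x(Q,\sigma)\le(1+3\eps)h$ whenever $\pi_x(Q,\sigma)>0$. The empty allocation is always admissible.

For a child $Q'$ of $Q$, define $\alpha^{x,Q'}$ as follows. Add to $\alpha_\sigma$ the amounts $x_{c\sigma}$ of the copies whose shadow contains $Q'$. Round the sum up to a multiple of $\xi$, and replace it by $2h$ if it is larger. Compute, from the leaves upward,
\[
V(Q,\alpha)=\max_{x\in\cL(Q)\ \mathrm{admissible\ for}\ \alpha}\Big(p(x)+\sum_{Q'\ \mathrm{child\ of}\ Q}V(Q',\alpha^{x,Q'})\Big),
\]
and return the selection that attains $\sum_{Q\ \mathrm{root}}V(Q,0)$.

For any selection $x$, start with $\alpha=0$ at the roots and propagate it downward by this rule. By induction on the depth, the vector reaching $Q$ satisfies
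\[
\min\{2h,A_x(Q,\sigma)\}\le\alpha_\sigma\le A_x(Q,\sigma)+L\xi=A_x(Q,\sigma)+\eps h .
\]
By the right inequality, a $2\eps$-layered selection is admissible at every cell. By the left inequality and $3\eps<1$, a selection that is admissible at every cell is $3\eps$-layered.\qed
\end{proof}

It remains to return from strip allocations to layouts.

\begin{lemma}\label{lem:round}
A strip allocation $x$ of load at most $(1+3\eps)h$ can be converted into a nearly feasible layout of profit at least $(1-O(\eps))p(x)$. The conversion is deterministic and takes time polynomial in $K$ and the encoding length of the instance and of $x$.
\end{lemma}
\begin{proof}
If the wide copy of a job is used, delete its narrow copy. This loses at most a fraction $\eta/h\le\eps$ of the profit. We then proceed in three steps.

\emph{Separating narrow from wide copies.} Since $(1+3\eps)h<2h$, the wide copies that use a strip $\sigma$ are pairwise disjoint. Call the amount $x_{c\sigma}$ of a narrow copy \emph{blocked} if $J_c$ intersects one of them. At a time covered by such a wide copy, the narrow load of $\sigma$ is at most $3\eps h$. At any other time $t$, a blocked copy containing $t$ also contains the last elementary interval of the preceding wide copy of $\sigma$, or the first elementary interval of the following one. So the blocked load of $\sigma$ never exceeds $6\eps h$.

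Move all blocked amounts to a new strip $0$. The narrow load of strip $\sigma$ is now at most $H_\sigma$, where $H_0=6\eps$ and $H_\sigma=(1+3\eps)h$ for $\sigma\ge1$. Note that $\eta\le\eps^7H_\sigma$ for all $\sigma\ge0$.

\emph{Choosing one strip per narrow copy.} Let each narrow copy $c$ independently choose strip $\sigma$ with probability $x_{c\sigma}/d_c$, and no strip with the remaining probability. Let $X_{c\sigma}$ indicate this choice. With all sums over narrow copies, define
\[
\Delta_{c\sigma}=\sum_{c'\ne c:\ s_c\in J_{c'}}(d_{c'}X_{c'\sigma}-x_{c'\sigma}),\qquad
\Phi=\sum_{c,\sigma}p_cd_cX_{c\sigma}\Big(1-\frac{\Delta_{c\sigma}^2}{(\eps H_\sigma)^2}\Big).
\]
The variable $\Delta_{c\sigma}$ is independent of $X_{c\sigma}$. It has mean $0$ and variance at most $\eta H_\sigma\le\eps^7H_\sigma^2$. Hence $\mathbf E[\Phi]$ is at least $1-\eps^5$ times the profit of the narrow copies. As $\Phi$ is a polynomial of degree three in the indicators, the method of conditional expectations finds an outcome with $\Phi\ge\mathbf E[\Phi]$.

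Keep $c$ in its chosen strip $\sigma$, with size $d_c$, if $\Delta_{c\sigma}\le\eps H_\sigma$. The terms of $\Phi$ for the discarded copies are negative, so the kept copies earn at least $\Phi$. Their load in strip $\sigma$ is attained at the left endpoint of one of them. It is therefore at most $H_\sigma+\eps H_\sigma+\eta\le(1+2\eps)H_\sigma$.

\emph{Stacking.} By Theorem~\ref{thm:dsa}, the narrow copies kept in strip $\sigma$ fit in a band of height $(1+C\eps)(1+2\eps)H_\sigma$. Stack these bands in the order $0,1,\dots,K$. Give each used wide copy a block of length $\sum_\sigma x_{c\sigma}$ at the bottom of the bands of its range. It fits there, since each band has height at least $h$. In time, it intersects no other copy that uses one of these bands. So we have a layout.

The block sizes are as required, since $q_i\le d_c\le r_i$ for a narrow copy $c$ of job $i$. Band $0$ has height $O(\eps)$. If $\sigma\ge1$ is allowed for job $i$, then $\sigma h<b_i+h$, so band $\sigma$ ends below $O(\eps)+(1+O(\eps))(b_i+h)=b_i+O(\eps)$.\qed
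\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:core}:}
In each iteration, the allocation from Lemma~\ref{lem:dp} has load at most $(1+3\eps)h$ by Lemma~\ref{lem:load}. So Lemma~\ref{lem:round} applies. By Lemma~\ref{lem:price}, the jobs of $\cR$ fit in $[0,C_0\eps)$. Hence the output is nearly feasible.

Consider the iteration and the allocation $x$ given by Lemma~\ref{lem:structure}. Replace each $x_Q$ by the member of $\cL(Q)$ given by Lemma~\ref{lem:list}, and call the resulting selection $x'$. By (a), $A_{x'}\le A_x$, and $\pi_{x'}(Q,\sigma)>0$ implies $\pi_x(Q,\sigma)>0$. Together with (b), this shows that $x'$ is $2\eps$-layered. At most $n$ cells are homes, so (c) and Lemma~\ref{lem:price} give
\[
p(x')\ge(1+\eps)^{-2}p(x)-\eps^2T\ge\OPT'-O(\eps)\OPT .
\]
By Lemmas~\ref{lem:dp} and~\ref{lem:round}, this iteration produces a layout of profit at least $\OPT'-O(\eps)\OPT$. After adding $\cR$, the profit is at least $(1-O(\eps))\OPT$ by Lemma~\ref{lem:price}.

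There are at most $4k^2n\Lambda$ iterations. A rounded plan has $\Lambda^{O(1)}$ demands, each with $\Lambda^{O(1)}\log n$ possible values. So both the number of rounded plans and the number of states per cell are at most $(\log n)^{g}$, for some $g=\Lambda^{O(1)}$. With logarithms to base $2$,
\[
(\log n)^g\le2^{g^2}\,2^{(\log\log n)^2}=O(2^{g^2}n).
\]
The total time is thus $2^{\Lambda^{O(1)}}N^{O(1)}$. Finally, $\Lambda\le k^{(8k+3)k}=2^{O(k^2\log k)}$.\qed

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:main}:}
Divide the requirements by $W$, put $q_i=0$ and $b_i=1$, and apply Theorem~\ref{thm:core}. After scaling back, we have a layout inside $[0,\theta W)$ for some $1\le\theta\le1+O(\eps)$, with $|B_i|\le r_i$. Its profit is at least $1-O(\eps)$ times that of an optimal coloring. Apply Lemma~\ref{lem:sample} with this $\theta$. Every assigned color $j$ satisfies $j-1<W$, and $\mu_i=|B_i|/\theta$. We obtain a contiguous coloring with $W$ colors and lose only a further factor of $\theta$.\qed

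\section{Non-uniform Resource and Minimum Requirements}\label{sec:ext}
We now allow arbitrary integral ceilings, and let $\OPT$ be the profit of an optimal coloring. Put $q_i=0$ if there are no minimum requirements. We remove the jobs with $b_i<\max\{1,q_i\}$ and replace $r_i$ by $\min\{r_i,b_i\}$.

\begin{lemma}\label{lem:groups}
In time $f(\eps)N^{O(1)}$ one can find a layout of profit at least $(1-O(\eps))\OPT$ such that $B_i\subseteq[0,(1+O(\eps))b_i)$ and $|B_i|\in\{0\}\cup[(1-2\eps)q_i,r_i]$ for all $i$.
\end{lemma}
\begin{proof}
Try each $a\in\{0,\dots,k-1\}$, and discard the jobs with $\lfloor\log_kb_i\rfloor\equiv a\pmod k$. For some $a$ this loses at most $\eps\,\OPT$. The other jobs fall into groups indexed by the numbers $U=k^g$ with $g\equiv a\pmod k$. Group $U$ consists of the jobs with $k\eps^kU\le b_i<U$.

Divide the parameters $q_i,r_i,b_i$ of a nonempty group by $U$. Since $k\ge3C_0$, the result is a normalized instance for the accuracy $\eps^k$. Apply Theorem~\ref{thm:core} with this accuracy, scale back, and raise all blocks by $2\eps^kU$. The block of job $i$ then ends below
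\[
b_i+O(\eps^kU)\le(1+O(\eps))b_i<2U .
\]
So group $U$ lies in $[2\eps^kU,2U)$, and these ranges are disjoint for distinct groups. The union of the layouts is thus a layout. Each group earns at least $1-O(\eps)$ times its share of an optimal coloring.\qed
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:ext}:}
For (i), take the layout of Lemma~\ref{lem:groups}, and choose $1\le\theta\le1+O(\eps)$ such that $B_i\subseteq[0,\theta b_i)$ for all $i$. Lemma~\ref{lem:sample} gives job $i$ only colors up to $b_i$, and loses a factor of $\theta$.

For (ii), we may assume that $q_i\ge1$, as this does not change the set of colorings. Apply Lemma~\ref{lem:groups} with accuracy $\eps^2$. Then apply Lemma~\ref{lem:sample} with $\theta=1-2\eps^2$ and the best $\varphi\in[\eps,1)$. For a nonempty block we have $\mu_i\ge\max\{q_i,|B_i|\}$. So job $i$ gets at least $q_i$ colors, and for every $\varphi$ it gets at most $\lceil\mu_i\rceil\le2\mu_i$. The offsets in $[0,\eps)$ therefore contribute at most a $2\eps$ fraction of the mean profit $\sum_ip_i\mu_i$. Hence the chosen offset earns at least $(1-2\eps)\sum_ip_i|B_i|$.

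A color $j$ given to job $i$ satisfies $j-1+\eps<(1+C_1\eps^2)b_i$ for an absolute constant $C_1$. If $C_1\eps b_i\le1$, this gives $j<b_i+1$, so $j\le b_i$. Otherwise $1<C_1\eps b_i$, and $j\le(1+2C_1\eps)b_i$.\qed

\appendix
\section{Hardness of \fsap\ for Proper Instances}
Deciding whether every job can receive its full requirement is the interval coloring problem. Its hardness on proper interval graphs is due to Shalom~\cite{S15}. We include a short proof of the strong form that we need, and do not claim the statement as new.

\begin{theorem}
\fsap\ is strongly NP-hard on proper instances with unit profits. Unless P$\,=\,$NP, it has no FPTAS on these instances.
\end{theorem}
\begin{proof}
We reduce from 3-Partition, which is strongly NP-hard~\cite{GJ79}. We are given $3m$ integers in $(B/4,B/2)$ with sum $mB$, and must split them into triples of sum $B$. Put $\nu=2m$. The \emph{size} of a job means its maximum requirement, and a coloring is \emph{full} if each job receives that many colors.

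\emph{Operations.} We describe the instance by a first-in first-out queue of active jobs whose sizes sum to $W$. An operation ends some jobs at the head of the queue, and then appends new jobs with the same total size. At the end, the remaining jobs leave in order. Each start and each end takes place at its own integer time. Jobs end in the order in which they start, so the instance is proper.

In a full coloring, the new jobs of an operation occupy exactly the colors just released. In particular, replacing the head by one job of the same size rotates the queue and preserves all blocks. We let the new job keep the old name. We may thus regard the queue as cyclic, and replace any consecutive jobs in it by any sequence with the same total size.

\emph{Forcing an order on the blocks.} We use jobs of the following sizes:
\[
\begin{array}{lll}
|X_j|=(j+2)B,\quad&|P_j|=|X_j|+1\quad&(1\le j<\nu),\\[2pt]
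|X_\nu|=(\nu+2)B+\nu,\quad&|P_\nu|=1,&\\[2pt]
|Y_j|=(\nu+2)B+j&&(0\le j<\nu).
\end{array}
\]
The initial queue is $Y_0,P_1,\dots,P_\nu$, and $W$ is its total size. Step $j<\nu$ replaces $Y_{j-1},P_j$ by $X_j,Y_j$. Step $\nu$ replaces $Y_{\nu-1},P_\nu$ by $X_\nu$. In each step one new job is larger than both old jobs, so the two old blocks must be adjacent.

We claim that, up to reversing the colors, after step $j<\nu$ the jobs $X_1,\dots,X_j,Y_j$ occupy consecutive blocks in this order. This holds for $j=1$. For $j>1$, the block of $P_j$ lies directly above that of $Y_{j-1}$, and $X_j,Y_j$ fill their union. If $Y_j$ were the lower of the two, it would be enclosed by $X_{j-1}$ and $X_j$, and step $j+1$ would be impossible. The claim follows. After step $\nu$, both the blocks and the cyclic queue are therefore in the order $X_1,\dots,X_\nu$.

\emph{Reordering the queue.} Place $X_j$ at the point $j\omega\bmod1$ of a circle, and let $\omega$ increase from $\frac1\nu$ to $\frac12+\frac1{4\nu}$. Initially the circular order is that of the queue. Finally the jobs with odd index are consecutive. Points coincide at only $O(\nu^2)$ values of $\omega$. At each such value, replace every group of coinciding jobs by jobs with the same sizes and names, in the order that they have just afterwards.

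Since $0<\omega<1$, no group contains both $X_j$ and $X_{j+1}$. So the blocks released by a group are pairwise non-adjacent, and their sizes are distinct. Considering the new jobs from largest to smallest, we see that each must take the block of its namesake. Thus no block moves.

\emph{The partition.} Replace all jobs with odd index by $m$ fillers of sizes $2B,4B,\dots,2mB$ and by $3m$ jobs whose sizes are the given integers. The released blocks are pairwise non-adjacent and have sizes $3B,5B,\dots,(2m+1)B$. Going from largest to smallest, the filler of size $2jB$ must lie in the block of size $(2j+1)B$. This leaves $B$ colors in each block, so a full coloring yields a 3-partition. Conversely, given a 3-partition, place $Y_0,P_1,\dots,P_\nu$ in this order and follow the construction. This yields a full coloring.

With unit profits, a full coloring exists if and only if the optimum equals $\sum_ir_i$. This sum and the number of jobs are polynomial in $m$ and $B$. An FPTAS with $\eps=1/(1+\sum_ir_i)$ would compute the optimum exactly, and so decide 3-Partition in time polynomial in $m$ and $B$.\qed
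\end{proof}

\end{document}
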